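\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\finprf}{\unskip\null\hfill$\square$\vskip 0.3cm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\sl Existence of $3D$ Skyrmions by counting preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Esteban and of Lin and Yang on the
existence of $3D$ Skyrmions. Each map of a minimizing sequence is represented
by the signed preimages of one well-chosen point of $S^3$. Their number is
bounded, and the splitting of the degree reduces to sorting them into clusters.
Neither the concentration-compactness lemma nor a decomposition of space is
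needed. The proof uses only textbook results, and it shows along the way that
the degree of a finite energy map is an integer.
\end{abstract}

\section{Introduction}

Skyrmions are the maps from $\R^3$ to $S^3$ which have least Skyrme energy
among the maps of a given degree. The obstacle to their existence is that,
along a minimizing sequence, the degree might spread out thinly over space, or
be shared between pieces which move apart. The problem was studied by
M.J.~Esteban in \cite{E1,E2}. The theorem considered here says that a minimizer
exists if every splitting of the degree costs strictly more energy. It is due
to F.~Lin and Y.~Yang \cite{LY} and to Esteban \cite{E3}, who corrected there
her earlier argument.

The proof of Lin and Yang rests on a decomposition of $\R^3$ into cubes. The
proof in \cite{E3} normalizes the maps at infinity, applies the
concentration-compactness lemma of P.-L.~Lions \cite{PLL} repeatedly, and shows
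by a covering argument that what is left after many steps carries little
degree. To conclude, it needs the theorem of Esteban and S.~M\"uller \cite{EM}
that the degree of a finite energy map is an integer.

Here all these steps, including the theorem of \cite{EM}, are replaced by one
inequality for a single map (Proposition \ref{dirac}). It says that the degree
density acts on a test function $\chi$ like a sum of boundedly many signed
Dirac masses, with an error controlled by $\|\nabla\chi\|_\infty$. The error
need not be small. What matters is that the bound survives translations and
weak limits, and tends to $0$ when $\chi$ is dilated. So the degree of each
limit map is exactly the sum of the signs in the corresponding cluster of
points, and there is no remainder to estimate. The tools are Rellich's theorem,
the area formula and the Green function of $S^3$.

The ingredients are not new. Computing the degree of a Sobolev map from its
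preimages by the area formula is a standard device, see \cite{S,EM}, and in
physics it is customary to locate solitons at the preimages of a point
\cite{MS}. Choosing a good point by averaging goes back to \cite{FF} and, for
maps into spheres, to \cite{HKL}. Proposition \ref{dirac} is of the same kind
as the Jacobian estimates of Ginzburg--Landau theory \cite{JS} and the
description of Jacobians by generic level sets in \cite{ABO}. The weak
continuity of minors (Proposition \ref{weak}) is classical \cite{B} and is also
used in \cite{E2,E3}; we include its proof. The contribution of this note is to
use these ideas in place of the compactness analysis of \cite{E3,LY}, which to
our knowledge has not been done before.

\section{Main theorem and auxiliary results}

Let $X$ be the set of maps $\phi\in H^1_{\rm loc}(\R^3,\R^4)$ such that
$|\phi|=1$ a.e.\ and
\[
\E(\phi):=\int_{\R^3}|\nabla\phi|^2+|A(\phi)|^2\,dx<+\infty\,,\qquad
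A(\phi):=(\partial_i\phi\wedge\partial_j\phi)_{1\le i<j\le3}\,.
\]
Other positive weights on the two terms of $\E$ lead to the same problem after
a dilation. The degree density and the degree of $\phi\in X$ are
\[
q_\phi:=\frac1{2\pi^2}\det(\phi,\partial_1\phi,\partial_2\phi,\partial_3\phi)\,,
\qquad \deg\phi:=\int_{\R^3}q_\phi\,dx\,.
\]
The integral converges absolutely by (\ref{L1}) below. For $k\in\Z$ we set
\[
I_k:=\inf\{\E(\phi)\;;\ \phi\in X,\ \deg\phi=k\}\,.
\]
This is finite, since there are smooth maps of every degree which are constant
outside a ball. The result to be proved is Theorem 1 of \cite{E3}.

\begin{theorem}\label{main}
Let $k\in\Z\setminus\{0\}$. Assume that
\begin{equation}\label{strict}
I_k<I_{k_1}+\dots+I_{k_J}
\end{equation}
whenever $k=k_1+\dots+k_J$ with $J\ge2$ and $k_1,\dots,k_J\in\Z\setminus\{0\}$.
Then $I_k$ is achieved.
\end{theorem}

For $k=\pm1$ the assumption follows from two well-known bounds (see \cite{E3}).

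\begin{proposition}\label{bounds}
We have $I_k\ge12\pi^2|k|$ for all $k\in\Z$, and $I_{\pm1}\le12\sqrt2\,\pi^2$.
\end{proposition}

Indeed, the right side of (\ref{strict}) is then at least $24\pi^2>I_{\pm1}$,
and we recover

\begin{corollary}
There exist minimizing Skyrmions of degree $1$ and of degree $-1$.
\end{corollary}

\section{Proof of main results}

\noindent{\bf Proof of Proposition \ref{bounds}.}
Let $\phi\in X$ and let $\lambda_1,\lambda_2,\lambda_3$ be the singular values
of $\nabla\phi$. Almost everywhere the vectors $\partial_i\phi$ are orthogonal
to the unit vector $\phi$, so $2\pi^2|q_\phi|=\lambda_1\lambda_2\lambda_3$.
The arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
|\nabla\phi|^2=\sum_i\lambda_i^2\ge3(\lambda_1\lambda_2\lambda_3)^{2/3},\qquad
|A(\phi)|^2=\sum_{i<j}\lambda_i^2\lambda_j^2
\ge3(\lambda_1\lambda_2\lambda_3)^{4/3}.
\end{equation}
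The sum of these is at least $6\lambda_1\lambda_2\lambda_3$, whence
\begin{equation}\label{L1}
12\pi^2\int_{\R^3}|q_\phi|\,dx\le\E(\phi)\,.
\end{equation}
The inverse stereographic projection has degree $1$ or $-1$, according to the
orientation chosen, and all its singular values equal $2/(1+|x|^2)$. The two
terms of its energy are $12\pi^2$ and $6\pi^2$, and a dilation makes both equal
to $6\sqrt2\,\pi^2$. \finprf

Before stating the two propositions on which Theorem \ref{main} rests, we
recall three standard facts. We denote by $\sigma$ the uniform probability
measure on $S^3$ and by $\omega$ the corresponding volume form, so that
$\phi^*\omega=q_\phi\,dx$.

\medskip\noindent{\it The product rule.}
If $f\in H^1_{\rm loc}(\R^3)$ and $\beta$ is a closed form with coefficients in
$L^2_{\rm loc}$, then $d(f\beta)=df\wedge\beta$ in the sense of distributions,
as one sees by mollifying $f$. For the components $\phi^a$ of a map
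$\phi\in H^1_{\rm loc}(\R^3,\R^4)$ this gives
\begin{equation}\label{two}
d\phi^a\wedge d\phi^b=d(\phi^a\,d\phi^b)\,.
\end{equation}
So this $2$-form is closed. If $\phi\in X$ it is also in $L^2$, and the same
rule gives
\begin{equation}\label{three}
df\wedge d\phi^a\wedge d\phi^b=d(f\,d\phi^a\wedge d\phi^b)
\qquad\mbox{for all }f\in H^1_{\rm loc}(\R^3)\,.
\end{equation}
Any smooth $2$-form $\alpha$ on $S^3$ is the restriction of a form
$\sum\alpha_{ab}(p)\,dp^a\wedge dp^b$ with $\alpha_{ab}\in\D(\R^4)$. Taking
$f=\alpha_{ab}\circ\phi$ in (\ref{three}) and summing, we get
$\phi^*d\alpha=d(\phi^*\alpha)$, that is,
\begin{equation}\label{stokes}
\int_{\R^3}\chi\,\phi^*d\alpha=-\int_{\R^3}d\chi\wedge\phi^*\alpha
\qquad\mbox{for all }\phi\in X,\ \chi\in\D(\R^3)\,.
\end{equation}

\medskip\noindent{\it The area formula.}
Let $\phi\in X$. As for any Sobolev map, there is a set $\Omega\subset\R^3$ of
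full measure which is a countable disjoint union of Borel sets, on each of
which $\phi$ and $\nabla\phi$ agree with a Lipschitz map and its gradient
\cite[\S6.6]{EG}. For $y\in S^3$ put
$Z(y):=\{x\in\Omega\;;\ \phi(x)=y,\ q_\phi(x)\ne0\}$. The area formula for
Lipschitz maps \cite[\S3.3]{EG}, summed over these sets, reads
\begin{equation}\label{area}
\int_{\R^3}f\,|q_\phi|\,dx=\int_{S^3}\ \sum_{x\in Z(y)}f(x)\,d\sigma(y)\,.
\end{equation}
It holds for all Borel functions $f\ge0$ and hence, by (\ref{L1}), for all
bounded ones.

\medskip\noindent{\it The Green function of $S^3$.}
Let $\theta$ be the geodesic distance between $p,y\in S^3$, and put
\[
G(p,y):=-\frac{\pi-\theta}2\,\cot\theta\,,\qquad
K(p,y):=\partial_\theta G
=\frac{\pi-\theta+\sin\theta\cos\theta}{2\sin^2\theta}\ge0\,.
\]
The function $K\sin^2\theta$ has derivative $-\sin^2\theta$ and goes from
$\pi/2$ at $\theta=0$ to $0$ at $\theta=\pi$. This means that
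$\Delta_pG=2\pi^2\delta_y-1$. Therefore, for $g\in C^\infty(S^3)$, the function
$u:=\int G(\cdot,y)\,g(y)\,d\sigma(y)$ is smooth and satisfies, everywhere on
$S^3$,
\begin{equation}\label{green}
\Delta u=g-\int_{S^3}g\,d\sigma\,,\qquad
|\nabla u(p)|\le\int_{S^3}K(p,y)\,|g(y)|\,d\sigma(y)\,.
\end{equation}
Note also that, for every $p$,
\begin{equation}\label{K}
\int_{S^3}K(p,y)\,d\sigma(y)=\frac2\pi\int_0^\pi K\sin^2\theta\,d\theta
=\frac\pi2\,.
\end{equation}

The first proposition is the usual local compactness statement.

\begin{proposition}\label{weak}
Let $\phi_n\in X$ with $\sup_n\E(\phi_n)<+\infty$. Then there is $\psi\in X$
such that, along a subsequence,
\[
(\nabla\phi_n,A(\phi_n))\rightharpoonup(\nabla\psi,A(\psi))
\ \mbox{ in }L^2(\R^3)\,,\qquad q_{\phi_n}\to q_\psi\ \mbox{ in }\D'(\R^3)\,.
\]
\end{proposition}

\noindent{\bf Proof.}
By Rellich's theorem we may assume that $\phi_n\to\psi$ a.e.\ and
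$\nabla\phi_n\rightharpoonup\nabla\psi$ in $L^2$. Then $|\psi|=1$ a.e., and
$\phi_n\to\psi$ strongly in $L^r_{\rm loc}$ for all $r<\infty$. We now pass to
the limit three times in the product of a component of $\phi_n$ with a weakly
convergent sequence.

By (\ref{two}), $A(\phi_n)\to A(\psi)$ in $\D'$. The sequence is bounded in
$L^2$, so it converges weakly in $L^2$, and $\psi\in X$. Next, by (\ref{three})
with $f=\phi_n^c$, the $3\times3$ minors of $\nabla\phi_n$ converge in $\D'$ to
those of $\nabla\psi$. These minors are at most $\lambda_1\lambda_2\lambda_3$
in absolute value, so by (\ref{amgm}) they are bounded in $L^{4/3}$ and
converge weakly there. Finally, $q_{\phi_n}$ is a linear combination of
products of these minors with components of $\phi_n$, and the latter converge
in $L^4_{\rm loc}$. \finprf

The second proposition is the main step.

\begin{proposition}\label{dirac}
For every $\phi\in X$ there are an integer $0\le N\le\E(\phi)$, points
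$x^1,\dots,x^N\in\R^3$ and signs $s_1,\dots,s_N\in\{-1,1\}$ such that, with
$M=\E(\phi)$,
\begin{equation}\label{key}
\Big|\int_{\R^3}\chi\,q_\phi\,dx-\sum_{i=1}^Ns_i\,\chi(x^i)\Big|
\le M\,\|\nabla\chi\|_\infty\qquad\mbox{for all }\chi\in\D(\R^3)\,.
\end{equation}
Moreover, whenever a map $\phi\in X$ satisfies (\ref{key}) for some finite
family of points (not necessarily distinct), some signs and some $M<+\infty$,
we have
\begin{equation}\label{count}
\deg\phi=s_1+\dots+s_N\,.
\end{equation}
In particular $\deg\phi\in\Z$ for all $\phi\in X$.
\end{proposition}

\noindent{\bf Proof.}
The points will be those of $Z(y)$ for a suitable $y\in S^3$, with the signs
$s(x):={\rm sign}\,q_\phi(x)$. Define
\[
N(y):=\#Z(y)\,,\qquad
h(y):=\frac1{4\pi^2}\int_{\R^3}K(\phi(x),y)\,|\nabla\phi(x)|^2\,dx\,.
\]
By (\ref{area}) and (\ref{L1}) for $N$, and by Fubini's theorem and (\ref{K})
for $h$,
\begin{equation}\label{mean}
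\int_{S^3}(N+h)\,d\sigma\le\Big(\frac1{12\pi^2}+\frac1{8\pi}\Big)\E(\phi)
\le\E(\phi)\,.
\end{equation}

Fix $\chi\in\D(\R^3)$ and consider the integrable function on $S^3$
\[
F_\chi(y):=\sum_{x\in Z(y)}s(x)\,\chi(x)-\int_{\R^3}\chi\,q_\phi\,dx\,.
\]
Given a smooth function $g\ge0$ on $S^3$, take $u$ as in (\ref{green}) and let
$\alpha:=\omega(\nabla u,\cdot,\cdot)$, so that $d\alpha=(\Delta u)\,\omega$.
Using (\ref{area}) with $f=s\,\chi\,g(\phi)$, and then (\ref{stokes}), we find
\[
\int_{S^3}g\,F_\chi\,d\sigma
=\int_{\R^3}\chi\Big(g(\phi)-\int_{S^3}g\,d\sigma\Big)q_\phi\,dx
=\int_{\R^3}\chi\,\phi^*d\alpha
=-\int_{\R^3}d\chi\wedge\phi^*\alpha\,.
\]
At a given point, choose orthonormal coordinates whose first axis contains
$\nabla\chi$. Then
\[
|d\chi\wedge\phi^*\alpha|
=|\nabla\chi|\,
\big|\omega\big((\nabla u)(\phi),\partial_2\phi,\partial_3\phi\big)\big|
\le\frac1{4\pi^2}\,|\nabla\chi|\,|(\nabla u)(\phi)|\,|\nabla\phi|^2\,.
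\]
With (\ref{green}) and Fubini's theorem, this yields
\[
\Big|\int_{S^3}g\,F_\chi\,d\sigma\Big|
\le\|\nabla\chi\|_\infty\int_{S^3}g\,h\,d\sigma\,.
\]
Since $g\ge0$ is arbitrary, for almost every $y$ we have
\begin{equation}\label{ae}
|F_\chi(y)|\le h(y)\,\|\nabla\chi\|_\infty\,.
\end{equation}

Now take a countable subset of $\D(\R^3)$ which is dense for the norm
$\|\chi\|_\infty+\|\nabla\chi\|_\infty$. By (\ref{mean}), the points $y$ with
$N(y)+h(y)\le\E(\phi)$ form a set of positive measure. So one of them satisfies
(\ref{ae}) for all $\chi$ in the countable subset. For this $y$ the set $Z(y)$
is finite, both sides of (\ref{ae}) are continuous in $\chi$ for the above
norm, and (\ref{key}) follows.

To get (\ref{count}), fix $\chi\in\D(\R^3)$ with $\chi(0)=1$, apply (\ref{key})
to $\chi(\cdot/R)$ and let $R\to+\infty$. The right side tends to $0$, and by
dominated convergence the left side tends to $|\deg\phi-\sum_is_i|$. \finprf

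\noindent{\bf Proof of Theorem \ref{main}.}
Take maps $\phi_n\in X$ of degree $k$ with $\E(\phi_n)\to I_k$, and put
$M:=\sup_n\E(\phi_n)$. Proposition \ref{dirac} associates with each $\phi_n$ at
most $M$ signed points. Passing to a subsequence, we may assume that their
number $N$ and their signs $s_1,\dots,s_N$ do not depend on $n$. By
(\ref{count}),
\[
s_1+\dots+s_N=k\,,
\]
and in particular $N\ge1$. Call the points $x_n^1,\dots,x_n^N$. We may also
assume that, for each pair $i,l$, either $x_n^i-x_n^l$ converges or
$|x_n^i-x_n^l|\to+\infty$. The first case defines an equivalence relation on
$\{1,\dots,N\}$. Let $C_1,\dots,C_J$ be its classes, pick $i_j\in C_j$, and set
\[
\xi_n^j:=x_n^{i_j}\,,\qquad
z^i:=\lim_{n\to+\infty}(x_n^i-\xi_n^j)\quad\mbox{for }i\in C_j\,.
\]
Along a further subsequence, each of the $J$ sequences $\phi_n(\cdot+\xi_n^j)$
converges to some $\psi_j\in X$ in the sense of Proposition \ref{weak}.

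Let $\chi\in\D(\R^3)$. Write (\ref{key}) for $\phi_n$ with the test function
$\chi(\cdot-\xi_n^j)$, and let $n\to+\infty$. The points $x_n^i$ with
$i\notin C_j$ eventually lie outside the support of this function, so
\[
\Big|\int_{\R^3}\chi\,q_{\psi_j}\,dx-\sum_{i\in C_j}s_i\,\chi(z^i)\Big|
\le M\,\|\nabla\chi\|_\infty\,.
\]
This is (\ref{key}) for $\psi_j$. By (\ref{count}), $k_j:=\deg\psi_j$ is the
integer $\sum_{i\in C_j}s_i$, and therefore
\begin{equation}\label{degsplit}
k_1+\dots+k_J=k\,.
\end{equation}

For fixed $R$ and large $n$ the balls $B(\xi_n^j,R)$, $1\le j\le J$, are
disjoint. The weak lower semicontinuity of the $L^2$ norm thus gives
\[
\sum_{j=1}^J\int_{B(0,R)}|\nabla\psi_j|^2+|A(\psi_j)|^2\,dx
\le\lim_{n\to+\infty}\E(\phi_n)=I_k\,.
\]
Letting $R\to+\infty$, we obtain
\begin{equation}\label{ensplit}
\sum_{j\,:\,k_j\ne0}I_{k_j}\le\sum_{j=1}^J\E(\psi_j)\le I_k\,.
\end{equation}

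If two or more of the $k_j$ were nonzero, (\ref{degsplit}) and (\ref{ensplit})
would contradict (\ref{strict}). Since $k\ne0$, exactly one $k_j$ is nonzero,
and it equals $k$. The corresponding map $\psi_j$ has degree $k$ and, by
(\ref{ensplit}), energy at most $I_k$. It is a minimizer. \finprf

\end{document}
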